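\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FM}{\operatorname{FM}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Span}[1]{\left<#1\right>}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Fourier--Mukai partners of elliptic ruled surfaces\\ as pull-backs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Uehara's classification of the Fourier--Mukai partners of elliptic ruled surfaces. It rests on one observation: every partner is a pull-back of the surface along a multiplication map of the base elliptic curve.
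\end{abstract}

\section{Introduction}

\subsection{Motivations and results}
Two smooth complex projective varieties are \emph{Fourier--Mukai partners} when their bounded derived categories of coherent sheaves are equivalent. Write $\FM(X)$ for the set of partners of $X$, taken up to isomorphism.

By the work of Bridgeland and Maciocia \cite{Br98,BM01}, the partners of a minimal elliptic surface $S$ of non-zero Kodaira dimension are certain relative Picard schemes $J_S(b)$. Their result does not say which surfaces the $J_S(b)$ are, or when two of them are isomorphic. Uehara answered both questions for elliptic ruled surfaces:

\begin{thm}[Theorem 1.1 in \cite{Ue17}]\label{thm:main}
Let $\mc E$ be a normalized vector bundle of rank $2$ on an elliptic curve $E$, and suppose that $S=\PP(\mc E)$ satisfies $|\FM(S)|\ne 1$. Then $\mc E\cong\mc O_E\oplus\mc L$ for some $\mc L\in\hat E:=\Pic^0E$ of finite order $m>4$. For every such $\mc E$,
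$$
\FM(S)=\{\PP(\mc O_E\oplus\mc L^i)\mid i\in(\Z/m\Z)^*\}/\cong
$$
and $|\FM(S)|=\varphi(m)/|H_{\hat E}^{\mc L}|$, where $\varphi$ is Euler's function and
$$
H_{\hat E}^{\mc L}:=\{k\in(\Z/m\Z)^*\mid \psi^*\mc L\cong\mc L^k\text{ for some }\psi\in\Aut_0E\}.
$$
The group $H_{\hat E}^{\mc L}$ has order $2$, $4$ or $6$, according to the pair $(E,\mc L)$.
\end{thm}

The proof in \cite{Ue17} has three parts. It selects the candidates for $S$ from a classification of elliptic fibrations on ruled surfaces and of their multiple fibers. It realizes the $J_S(b)$ as cyclic quotients of a product, by descending a twisted Poincar\'e bundle. Finally it matches these quotients with the surfaces $\PP(\mc O_E\oplus\mc L^i)$ by counting both families, which requires lattice computations for curves with complex multiplication.

Uehara and Watanabe \cite{UW25} found a second proof, valid in every characteristic. It uses the classification of multiple fibers in \cite{TU22}, results of Pirozhkov on admissible subcategories, and a lower bound for $|\FM(S)|$ obtained from Weil--Ch\^atelet and Brauer groups. More recently, Ito and Olander \cite[Proposition 2.36]{IO26} recovered a part of the theorem from a reconstruction result: $\mc L$ is torsion whenever $\PP(\mc O_E\oplus\mc L)$ has a non-trivial partner.

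We replace these arguments by one formula. If $S=\PP(\mc E)$ has an elliptic fibration whose fibers have degree $n$ over $E$, then
\begin{equation}\label{eqn:key}
J_S(b)\cong\PP([c]^*\mc E)\qquad\text{whenever } bc\equiv1\pmod n,
\end{equation}
where $[c]\colon E\to E$ is multiplication by $c$. The isomorphism is written down explicitly on the smooth fibers, and no information about $\mc E$ or the singular fibers is needed. Formula \eqref{eqn:key} gives the list of partners directly, since $[c]^*\mc L\cong\mc L^c$. It also shows that $\mc E$ splits and that $\mc L$ is torsion.

Apart from textbook material, we quote only the theorem of Bridgeland and Maciocia, which is also the starting point of \cite{Ue17} and \cite{UW25}. No result of those two papers is used in the proof of Theorem \ref{thm:main}. In \S\ref{sec:further} we record two other uses of \eqref{eqn:key}.

\subsection{Notation and conventions}
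The ground field is $\C$, except in \S\ref{subsec:positive}. Throughout, $E$ is an elliptic curve with origin $O$. The group $\Aut_0E$ of automorphisms fixing $O$ is cyclic of order $4$ if $j(E)=1728$, of order $6$ if $j(E)=0$, and of order $2$ otherwise. The map $[c]$ has degree $c^2$. A line bundle $\mc L\in\hat E$ is invariant under translations and satisfies $[c]^*\mc L\cong\mc L^c$.

An \emph{elliptic ruled surface} is a $\PP^1$-bundle $f\colon\PP(\mc E)\to E$. The word \emph{normalized} is used as in \cite[V.~\S2]{Ha77}. Every rational curve on $\PP(\mc E)$ is a fiber of $f$, so this surface contains no $(-1)$-curve.

An \emph{elliptic fibration} is a morphism from a smooth projective surface onto a smooth curve $C$, with general fiber a smooth connected curve of genus one and with no $(-1)$-curve in a fiber. Two elliptic fibrations over $C$ which are birational over $C$ are isomorphic \cite[Proposition III.8.4]{BHPV}.

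\section{Preliminaries}

\subsection{Fourier--Mukai partners and relative Picard schemes}
Let $\pi\colon S\to C$ be an elliptic fibration, $U\subset C$ the open set over which it is smooth, and $S_U:=\pi^{-1}(U)$. The relative Picard scheme
$$
\Pic_{S_U/U}=\coprod_{b\in\Z}\Pic^b_{S_U/U}
$$
is a group scheme over $U$. The points of $\Pic^b_{S_U/U}$ are the line bundles of degree $b$ on the smooth fibers $F$ of $\pi$, and $x\mapsto\mc O_F(x)$ identifies $S_U$ with $\Pic^1_{S_U/U}$.

Let $\lambda_S$ be the greatest common divisor of the numbers $D\cdot F$, where $D$ runs over the divisors on $S$. For $b$ prime to $\lambda_S$, let $J_S(b)\to C$ be the elliptic fibration which restricts to $\Pic^b_{S_U/U}$ over $U$ (see \cite[\S4]{BM01}). Then $J_S(1)\cong S$, and tensoring with a line bundle of fiber degree $\lambda_S$ gives $J_S(b)\cong J_S(b+\lambda_S)$.

\begin{thm}[\cite{Br98}; Proposition 3.2, Theorem 4.1 and Proposition 4.4 in \cite{BM01}]\label{thm:BM}
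Let $S$ be an elliptic ruled surface.
\begin{enumerate}
\item If $S$ has no elliptic fibration, then $\FM(S)=\{S\}$.
\item If $\pi\colon S\to C$ is an elliptic fibration, then
$$
\FM(S)=\{J_S(b)\mid (b,\lambda_S)=1\}/\cong.
$$
\end{enumerate}
\end{thm}

\subsection{A lemma on elliptic curves}
Let $\mc L\in\hat E$ have finite order $m$, and let $G\subset\Aut_0E$ be the stabilizer of the subgroup $\Span{\mc L}$. By definition, $H_{\hat E}^{\mc L}$ is the image of the homomorphism
$$
G\to\Aut\Span{\mc L}=(\Z/m\Z)^*.
$$
In particular it is a group containing $\pm1$. Its order is found as follows (compare \cite[\S3]{UW25}).

\begin{lem}\label{lem:H}
Let $m>4$. Then $|H_{\hat E}^{\mc L}|=|\Aut_0E|$ if $\Span{\mc L}$ is stable under $\Aut_0E$, and $|H_{\hat E}^{\mc L}|=2$ otherwise.
\end{lem}

\begin{proof}
A non-trivial element of $G$ acts on $\hat E$ as multiplication by a root of unity $\zeta\ne1$, so it has only $|\zeta-1|^2\le4<m$ fixed points. Hence $G\cong H_{\hat E}^{\mc L}$. Now $G$ contains $\{\pm1\}$, whose index in $\Aut_0E$ is at most $3$. So $G$ is $\{\pm1\}$ or $\Aut_0E$.
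\end{proof}

\begin{rem}
All three orders occur for $m=13$. The order is $2$ if $j(E)\ne0,1728$. It is $4$ if $j(E)=1728$ and $\mc L$ generates $\ker(3+2\sqrt{-1})$. It is $6$ if $j(E)=0$ and $\mc L$ generates $\ker(4+\omega)$, where $\omega$ is a primitive cube root of unity.
\end{rem}

\subsection{Elliptic ruled surfaces}
We need the following textbook facts, the second of which is due to Atiyah.

\begin{thm}[Theorems V.2.12(a) and V.2.15 in \cite{Ha77}]\label{thm:Atiyah}
Let $\mc E$ and $\mc E'$ be vector bundles of rank $2$ on $E$.
\begin{enumerate}
\item If $\mc E$ is normalized and decomposable, then $\mc E\cong\mc O_E\oplus\mc L$ for a line bundle $\mc L$.
\item If $\mc E$ and $\mc E'$ are indecomposable and their degrees have the same parity, then $\PP(\mc E)\cong\PP(\mc E')$.
\end{enumerate}
\end{thm}

The next lemma is also standard, and the same argument appears in \cite[Claim 3.1]{Ue17}.

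\begin{lem}\label{lem:isom}
\begin{enumerate}
\item The surfaces $\PP(\mc E')$ and $\PP(\mc E)$ are isomorphic if and only if $\mc E'\cong\psi^*\mc E\otimes\mc N$ for an automorphism $\psi$ of the curve $E$ and a line bundle $\mc N$.
\item If $\PP(\mc O_E\oplus\mc L')\cong\PP(\mc O_E\oplus\mc L)$, then $\deg\mc L'=\pm\deg\mc L$. For $\mc L,\mc L'\in\hat E$, these two surfaces are isomorphic if and only if $\mc L'\cong\psi^*\mc L$ for some $\psi\in\Aut_0E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An isomorphism preserves the fibers of the rulings, since they are the only rational curves. It therefore covers an automorphism $\psi$ of $E$, and amounts to an isomorphism $\PP(\mc E')\cong\PP(\psi^*\mc E)$ over $E$. The latter exists exactly when the two bundles differ by a line bundle \cite[Proposition V.2.2]{Ha77}.

(ii) By (i) and the Krull--Schmidt theorem, the surfaces are isomorphic if and only if $\mc L'\cong\psi^*\mc L^{\pm1}$ for some automorphism $\psi$ of $E$. In degree $0$, composing $\psi$ with a translation and, if necessary, with $[-1]$ makes $\psi$ fix $O$ and removes the sign.
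\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In the following two claims, $f\colon S=\PP(\mc E)\to E$ is any elliptic ruled surface with an elliptic fibration $\pi\colon S\to C$. The bundle $\mc E$ need not be normalized.

A smooth fiber $F$ of $\pi$ is not contained in a fiber of $f$. So $f|_F\colon F\to E$ is a finite morphism between curves of genus one, and hence is \'etale. Its degree $n=F\cdot f^{-1}(O)$ does not depend on $F$, and is a positive multiple of $\lambda_S$.

\begin{cla}\label{cla:key}
If $b$ and $c$ are integers with $bc\equiv1\pmod n$, then $J_S(b)\cong\PP([c]^*\mc E)$.
\end{cla}

\begin{proof}
As in \cite[Lemma 4.2]{BM01}, we construct a map over $U$ and then appeal to minimality. The target is the fiber product
$$
S':=\PP([c]^*\mc E)=\{(x,y)\in S\times E\mid f(x)=[c]y\},
$$
which we map to $C$ by $(x,y)\mapsto\pi(x)$.

The morphism $(f,\pi)\colon S_U\to E\times U$ is finite and flat. Its norm map, followed by the summation map $\Pic E\to E$, is a morphism
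$$
\sigma\colon\Pic_{S_U/U}\to E,\qquad
\mc O_F\Bigl(\sum a_ix_i\Bigr)\mapsto\sum\,[a_i]f(x_i),
$$
the last sum being taken in the group $E$. It is a homomorphism on each $\Pic F$. The line bundle $\mc A_F:=(f|_F)^*\mc O_E(O)$ has degree $n$, and $\sigma(\mc A_F)=O$.

Write $bc=1+kn$. For $\mc M\in\Pic^bF$, the line bundle $\mc M^c\otimes\mc A_F^{-k}$ has degree $1$. So there is a unique point $x(\mc M)\in F$ with
\begin{equation}\label{eqn:x}
\mc O_F(x(\mc M))\cong\mc M^c\otimes\mc A_F^{-k}.
\end{equation}
Since the $\mc A_F$ are the restrictions of one line bundle on $S$, this defines a morphism $x\colon\Pic^b_{S_U/U}\to\Pic^1_{S_U/U}=S_U$. Applying $\sigma$ to \eqref{eqn:x} gives $f(x(\mc M))=[c]\sigma(\mc M)$. We obtain a morphism over $C$,
$$
u\colon\Pic^b_{S_U/U}\to S',\qquad\mc M\mapsto(x(\mc M),\sigma(\mc M)).
$$

This morphism is injective. Indeed, suppose that $u(\mc M)=u(\mc M')$. Then $\mc M$ and $\mc M'$ live on the same fiber $F$, and $\mc N:=\mc M'\otimes\mc M^{-1}\in\Pic^0F$ satisfies
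$$
\mc N^c\cong\mc O_F\quad\text{and}\quad\sigma(\mc N)=O.
$$
If we choose an origin of $F$ above $O$, then $\sigma\colon\Pic^0F\to E$ is identified with the isogeny $f|_F$, whose kernel has order $n$. Hence $\mc N^n\cong\mc O_F$. As $(c,n)=1$, the bundle $\mc N$ is trivial.

An injective morphism between irreducible complex surfaces is birational. Thus $J_S(b)$ and $S'$ are birational over $C$, and in particular have the same generic fiber. The surface $S'$ contains no $(-1)$-curve, so $S'\to C$ is an elliptic fibration. Therefore $J_S(b)\cong S'$.
\end{proof}

\begin{cla}\label{cla:FM}
We have $\FM(S)=\{\PP([c]^*\mc E)\mid(c,n)=1\}/\cong$.
\end{cla}

\begin{proof}
The surface $J_S(b)$ depends only on $b$ modulo $\lambda_S$, and the reduction map $(\Z/n\Z)^*\to(\Z/\lambda_S\Z)^*$ is surjective. So in Theorem \ref{thm:BM}(ii) we may let $b$ run over the integers prime to $n$. Now apply Claim \ref{cla:key}.
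\end{proof}

The list of partners and their number follow at once.

\begin{prop}\label{prop:torsion}
Let $S=\PP(\mc O_E\oplus\mc L)$, where $\mc L\in\hat E$ has finite order $m\ge1$. Then
$$
\FM(S)=\{\PP(\mc O_E\oplus\mc L^i)\mid i\in(\Z/m\Z)^*\}/\cong,
$$
and $|\FM(S)|=\varphi(m)/|H_{\hat E}^{\mc L}|$.
\end{prop}

\begin{proof}
Raising the two homogeneous fiber coordinates to the $m$-th power gives a morphism
$$
\pi\colon S\to\PP(\mc O_E\oplus\mc L^m)\cong E\times\PP^1\to\PP^1.
$$
Its fiber $F$ over a point other than $0$ and $\infty$ consists of the $m$-th roots of a nowhere vanishing section of $\mc L^m$. So $F\to E$ is \'etale of degree $m$, and $f_*\mc O_F\cong\bigoplus_{j=0}^{m-1}\mc L^{-j}$. Since $\mc L$ has order exactly $m$, we get $h^0(\mc O_F)=1$, and $F$ is a connected curve of genus one.

Thus $\pi$ is an elliptic fibration with $n=m$. The first assertion is now Claim \ref{cla:FM}, because $[c]^*\mc L\cong\mc L^c$. By Lemma \ref{lem:isom}(ii), two units $i$ and $j$ give isomorphic surfaces if and only if $\mc L^j\cong\psi^*\mc L^i$ for some $\psi\in\Aut_0E$, that is, if and only if $i^{-1}j\in H_{\hat E}^{\mc L}$. This proves the second assertion.
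\end{proof}

It remains to see that no other elliptic ruled surface has a non-trivial partner.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be a partner of $S$ with $T\not\cong S$. By Theorem \ref{thm:BM}(i), $S$ has an elliptic fibration. Let $n$ be the degree of its fibers over $E$.

We first show that $\mc E$ splits. By Claim \ref{cla:FM}, we have $T\cong\PP(\mc E')$ for a pull-back $\mc E'$ of $\mc E$. Then $T$ is itself an elliptic ruled surface with the non-trivial partner $S$, so in the same way $S$ is the projectivization of a pull-back of $\mc E'$. By Lemma \ref{lem:isom}(i), each of $\mc E$ and $\mc E'$ is thus a pull-back of the other, up to a twist by a line bundle. Pull-backs and twists take decomposable bundles to decomposable bundles, and rank $2$ bundles of even degree to bundles of even degree. So $\deg\mc E$ and $\deg\mc E'$ have the same parity, and if $\mc E$ were indecomposable, then $\mc E'$ would be too. In that case Theorem \ref{thm:Atiyah}(ii) would give $S\cong T$. Hence $\mc E$ is decomposable, and $\mc E\cong\mc O_E\oplus\mc L$ by Theorem \ref{thm:Atiyah}(i).

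Next we show that $\mc L$ is torsion. Claim \ref{cla:key} with $b=1$ and $c=n+1\ge2$ reads
$$
\PP(\mc O_E\oplus\mc L)\cong J_S(1)\cong\PP(\mc O_E\oplus[c]^*\mc L).
$$
Lemma \ref{lem:isom}(ii) gives $c^2\deg\mc L=\pm\deg\mc L$, so $\mc L\in\hat E$. The same lemma then gives $\mc L^c\cong\psi^*\mc L$ for some $\psi\in\Aut_0E$. Since $\psi^{12}=\id$, we get $\mc L^{c^{12}}\cong\mc L$. So $\mc L$ has some finite order $m$.

Proposition \ref{prop:torsion} now describes $\FM(S)$ and its cardinality. If $m\le4$, then $(\Z/m\Z)^*=\{\pm1\}=H_{\hat E}^{\mc L}$ and $|\FM(S)|=1$, contrary to the assumption. So $m>4$, and Lemma \ref{lem:H} gives the order of $H_{\hat E}^{\mc L}$.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Autoequivalences}
For $S$ as in Theorem \ref{thm:main}, the description of the autoequivalence group in \cite[\S4.1]{Ue17} involves the group
$$
H_S:=\{b\in(\Z/\lambda_S\Z)^*\mid J_S(b)\cong S\}.
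$$
It can be read off from our formula. In the proof of Proposition \ref{prop:torsion}, the fiber of $\pi$ over $0$ is $m$ times a section of $f$. So $m$ divides $\lambda_S$, which divides $n=m$, and hence $\lambda_S=m$. Claim \ref{cla:key} identifies each relative Picard scheme individually:
$$
J_S(b)\cong\PP(\mc O_E\oplus\mc L^{b^{-1}})\qquad\text{for }b\in(\Z/m\Z)^*.
$$
With Lemma \ref{lem:isom}(ii), this recovers the equality $H_S=H_{\hat E}^{\mc L}$ used there.

\subsection{Positive characteristic}\label{subsec:positive}
Claim \ref{cla:key} also holds over an algebraically closed field of characteristic $p>0$. The one step to be changed is the passage from injective to birational. The kernels of $[c]$ and $\sigma$ on $\Pic^0F$ are killed by the coprime integers $c$ and $n$, so their scheme-theoretic intersection is trivial. Thus $u$ is a closed immersion on every fiber over $U$. It is then unramified as well as injective, and hence birational. Theorem \ref{thm:BM}(ii) remains true by \cite[Theorem 2.2]{UW25}, and so does Claim \ref{cla:FM}.

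For example, let $\mc E$ be the non-split extension of $\mc O_E$ by $\mc O_E$. Then $\PP(\mc E)$ has an elliptic fibration with a wild fiber and with $n=p$ (see \cite{TU22} and \cite[\S5.1]{UW25}). Since $[c]^*$ acts on $H^1(E,\mc O_E)$ as multiplication by $c$, we have $[c]^*\mc E\cong\mc E$ for all $c$ prime to $p$. So $\PP(\mc E)$ has no non-trivial partner. This case was raised in \cite[\S4.2]{Ue17} and settled in \cite{UW25}.

\end{document}
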